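\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\cc}{\mathsf c}
\newcommand{\pp}{\mathsf p}
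\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\ord}{ord}

\title[Refined topological recursion in arbitrary degree]{Double $\bb$-Hurwitz numbers from refined topological recursion in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em
\begin{abstract}
We extend refined topological recursion from degree two to rational spectral curves of arbitrary degree. Under an explicit non-degeneracy condition, we prove that it computes double $G$-weighted $\bb$-Hurwitz numbers with internal faces, for rational weights $G$ with any number of zeroes and poles. Without this condition, we prove that the generating functions are rational on the spectral curve. In particular, we obtain rational parametrizations in every genus for constellations on non-oriented surfaces and for $\bb$-monotone double Hurwitz numbers.
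\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weighted Hurwitz numbers count branched coverings of the sphere by orientable surfaces, with a weight encoded by a power series $G$. For rational $G$ they are computed by the Chekhov--Eynard--Orantin topological recursion \cite{CEO,EO}. This was shown in \cite{ACEH,BDKS1}, and extended in \cite{BCCG,BDKS2} to double Hurwitz numbers with internal faces. We prove a $\bb$-deformation of this last result.

\subsection*{$\bb$-deformation}
Chapuy and Do\l\k{e}ga \cite{CD} replaced the Schur functions in the Hurwitz tau function by Jack functions with parameter $\alpha$. The resulting $\bb$-Hurwitz numbers, where $\bb=\sqrt\alpha^{-1}-\sqrt\alpha$, count coverings by surfaces that need not be orientable. On the side of spectral curves, Kidwai and Osuga \cite{KO,Osu}, following \cite{CE}, defined a refined topological recursion for curves on which $x$ has degree two.

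Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO2} connected the two theories. They proved that the refined recursion computes single $\bb$-Hurwitz numbers with internal faces for the four types of rational weight whose spectral curve has degree two, and they also treated the Gaussian model. They left higher degree open, because no recursion was defined there. The later applications that we know of \cite{CGGO,FO} also concern degree two.

\subsection*{Refined topological recursion in arbitrary degree}
Let $x(z),y(z)$ parametrize a plane curve $E(x,y)=0$, and let $\cP_+$ contain one preimage of each double point. The recursion that we define is
\begin{equation}\label{eq:RTR}
\omega_{g,1+n}(z_0,z_{[n]})=-\Bigg(\sum_{a}\Res_{z=a}\frac{dz_0}{z_0-z}+\sum_{b\in\cP_+}\Res_{z=b}\frac{dz_0}{z_0-\sigma_b(z)}\Bigg)\frac{\Rec_{g,1+n}(z;z_{[n]})\,dx(z)}{E_y(x(z),y(z))}.
\end{equation}
The point $a$ runs over the set $\cR$ of ramification points, the set $\cP_-$ of remaining preimages of double points, and the \emph{anti-diagonal} points, where $x(a)=x(z_i)$ and $a\ne z_i$. The germ $\sigma_b$ passes from one branch of a double point to the other, and $\Rec_{g,1+n}$ is built from earlier correlators. The input is $(x,y,\cP_+,\omega_{\frac12,1})$, and the definition makes no reference to Hurwitz theory. Under the hypotheses of Proposition~\ref{prop:compare}, it gives the Kidwai--Osuga correlators in degree two, and the Chekhov--Eynard--Orantin correlators when $\bb=0$.

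\subsection*{Double $\bb$-Hurwitz numbers with internal faces}
Let $G=P/Q$ be a non-constant rational function, where $P,Q$ are coprime polynomials of degrees $M,N$ with $P(0)=Q(0)=1$. Fix complex polynomials
\[
S(\xi)=\sum_{k=1}^{\ell}q_k\xi^k,\qquad U(x)=\sum_{j=1}^{D}p_jx^j
\]
of degrees $\ell\ge1$ and $D\ge0$, where $D=0$ means $U=0$. The $q_k$ weight the second ramification profile, so single Hurwitz numbers correspond to $S(\xi)=\xi$. The $p_j$ weight the internal faces. Let $\phi_{g,n}$ be the generating function in genus $g\in\frac12\Z_{\ge0}$ with $n$ boundaries, defined in \eqref{eq:phi}. The spectral curve $(x,y)$ is that of \cite{BCCG}, recalled in \eqref{eq:curve}. Its degree is
\[
r=\max(M\ell,\,N\ell+1).
\]
Our non-degeneracy condition is the following.
\begin{itemize}
\item[\textbf{(H)}] The polynomial $P(S(\xi))\,Q(S(\xi))$ has only simple roots. If $\ell=1$ and $M=N+1$, the roots of $P$ and the roots of $Q$ have different sums.
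\end{itemize}

\begin{theorem}\label{thm:main}
Let $G,S,U$ be as above, and let $(g,n)\in\frac12\Z_{\ge0}\times\Z_{\ge1}$.
\begin{enumerate}
\item Under the substitution $x_i=x(z_i)$, the series $\phi_{g,n}$ is a rational multidifferential in $z_1,\dots,z_n$.
\item If \textup{(H)} holds, then $\phi_{g,n}$ equals the correlator $\omega_{g,n}$ of the recursion \eqref{eq:RTR} on the refined spectral curve of Definition~\ref{def:hurwitzcurve}.
\item If \textup{(H)} holds and $2g-2+n>0$, the poles of $\phi_{g,n}$ lie on $\cR\cup\cP_-$ and on the anti-diagonals, apart from a possible simple pole at $\infty$ when $n=1$. For $n\ge2$ all residues vanish.
\end{enumerate}
\end{theorem}

The four weights of \cite{CDO2} are exactly the cases with $\ell=1$ and $r=2$. Theorem~\ref{thm:main} allows all values of $M$, $N$, $\ell$ and $D$. For $\ell=1$ and $D=0$, it was already observed in \cite{CDO2} that their method yields part (1).

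\subsection*{Context and future work}
As in \cite{CDO2}, we turn constraints on the tau function into loop equations and then solve them. The constraints for single Hurwitz numbers are due to \cite{CDO1}, and some further cases to \cite{BN}. We obtain them for all double Hurwitz numbers from the spectral theory of the Nazarov--Sklyanin Lax operator \cite{NS,MM,Mic}.

The recursion is built on an operator $\cD$, which is the Dunkl operator at infinity of \cite{NS,SV} written on the spectral curve. At $\bb=0$ our loop equation has the form of the master loop equation of the two-matrix model \cite{CEO}, and the denominator in \eqref{eq:RTR} is that of the global recursion of \cite{BE}. Loop equations for the $\beta$-deformed two-matrix model were studied in \cite{BEMP}, with a quantum spectral curve in place of an algebraic one. In contrast with \cite{BCCG,CDO2}, we treat internal faces directly and use no variational formula. Most of the work goes into controlling the correlators at the zeroes and poles of $x$.

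We do not treat exponential weights. When (H) fails, the Hurwitz numbers are obtained from the recursion only by specializing parameters, in which they are polynomial. Finally, we prove that the output of \eqref{eq:RTR} is fully symmetric only in the cases covered by Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}. Symmetry on a general curve remains open, and it is not used below.

\section{$\bb$-Hurwitz numbers}

\subsection{The tau function and internal faces}
We keep the normalizations of \cite{CDO2}. Fix $\alpha>0$. Let $J_\lambda$ be the integral Jack function, written in power sums, and let $j_\lambda$ be its squared norm. The box in column $i$ and row $j$ has content $\tilde c(\square)=\sqrt\alpha\,(i-1)-\sqrt\alpha^{-1}(j-1)$. The tau function of double $\bb$-Hurwitz numbers is
\[
\tau=\sum_\lambda t^{|\lambda|}\,G_\lambda\,\frac{J_\lambda(\sqrt\alpha\,\tilde{\mathbf p})\,J_\lambda(\sqrt\alpha\,\mathbf q/\hbar)}{j_\lambda},\qquad G_\lambda=\prod_{\square\in\lambda}G(\hbar\,\tilde c(\square)).
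\]
Put $\pp_k=\hbar\tilde p_k$. By \cite{CD} we have $\log\tau=\sum_{g\in\frac12\Z_{\ge0}}\hbar^{2g-2}F_g$ with $F_g\in t\,\C[\pp][[t]]$, and $F_0$ does not depend on $\alpha$. Define
\begin{equation}\label{eq:phi}
\phi_{g,n}=\nabla(x_1)\cdots\nabla(x_n)F_g\Big|_{\pp=p}+\delta_{g,0}\delta_{n,1}\,U(x_1)\frac{dx_1}{x_1},\qquad \nabla(x)=\sum_{k\ge1}\frac{k\,dx}{x^{k+1}}\frac{\partial}{\partial\pp_k},
\end{equation}
where $p_j=0$ for $j>D$. The coefficient of $\prod_i x_i^{-k_i-1}dx_i$ is the generating series $F^D_{g,n}[k_1,\dots,k_n]$ for boundaries of degrees $k_i$ and internal faces of degree at most $D$. The parameter $\epsilon$ of \cite{CDO2} is absorbed into the $p_j$.

\subsection{Constraints for $\tau$}
The Nazarov--Sklyanin Lax operator acts on $\C[\tilde{\mathbf p},w]$ by
\begin{equation}\label{eq:L}
L=\sum_{k\ge1}\Big(\hbar^2k\,w^k\frac{\partial}{\partial\pp_k}+\pp_k\,\pi\,w^{-k}\Big)-\hbar\bb\,w\partial_w ,
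\end{equation}
where $\pi$ deletes negative powers of $w$. In the variables $\tilde p_k$ it is $\hbar$ times an operator independent of $\hbar$. Let $\pi_0$ be evaluation at $w=0$, and let $Z_\lambda$ be the cyclic subspace of $L$ generated by $J_\lambda=J_\lambda(\sqrt\alpha\,\tilde{\mathbf p})$.

\begin{theorem}[\cite{NS,MM}]\label{thm:MM}
We have $\C[\tilde{\mathbf p},w]=\bigoplus_\lambda Z_\lambda$ and $\pi_0Z_\lambda=\C J_\lambda$. The space $Z_\lambda$ has a basis $\psi_\lambda^\square$, indexed by the boxes that can be added to $\lambda$, such that $L\psi_\lambda^\square=\hbar\,\tilde c(\square)\psi_\lambda^\square$ and $J_\lambda=\sum_\square\psi_\lambda^\square$.
\end{theorem}

\begin{proposition}\label{prop:constraint}
For every power series $G$, we have $L\tau=\sum_{k=1}^\ell q_k\big(t\,w\,G(L)\big)^k\tau$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\alpha$ is irrational, so that distinct boxes have distinct contents. We need the fact that $w\psi_\lambda^\square\in Z_{\lambda+\square}$. It is due to Mickler \cite{Mic}, and we include a short derivation.

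For $S(\xi)=\xi$ and polynomial $G$, the proposition reads $L\tau=twG(L)\tau$, and this is \cite[Theorem A]{CDO1} in matrix form. The values of a polynomial $G$ at finitely many contents are arbitrary, so the $G_\rho$ are linearly independent functions of $G$. Comparing their coefficients gives
\[
\frac{\sqrt\alpha}{\hbar\,j_\rho}\,LJ_\rho=\sum_{\lambda+\square=\rho}\frac{w\psi_\lambda^\square}{j_\lambda}.
\]
The left side lies in $Z_\rho$, which is stable under $L^+=(1-\pi_0)L$. Since $L^+w=w(L-\hbar\bb)$, the summands are eigenvectors of $L^+$ with distinct eigenvalues. Hence each of them lies in $Z_\rho$.

Now let $\mathcal G$ act on $Z_\lambda$ as multiplication by $G_\lambda$. Then $\mathcal GL=L\mathcal G$, and the fact just proved gives $\mathcal Gw=wG(L)\mathcal G$. By the Cauchy identity, $\tau=\mathcal G\,\Pi$ with $\Pi=\exp\sum_kt^k\tilde p_kq_k/(\hbar k)$. Apply $\mathcal G$ to the identity $L\Pi=S(tw)\Pi$.
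\end{proof}

\section{Refined topological recursion}

In this section $\K$ is an algebraically closed field of characteristic zero, $\bb\in\K$, and $\Sigma=\mathbb P^1$ has coordinate $z$. We write $x_i=x(z_i)$, and $d_i$ for the exterior derivative in $z_i$.

\subsection{Refined spectral curve}

\begin{definition}\label{def:curve}
A \emph{refined spectral curve} consists of the following data.
\begin{itemize}
\item[\textbf{S1:}] Non-constant functions $x,y$ that generate $\K(z)$. The set $\cP^\infty$ of points where $x$ or $y$ has a pole contains $\infty$. On $\Sigma^\circ=\Sigma\setminus\cP^\infty$, the map $(x,y)$ is an immersion whose fibres have at most two points.
\item[\textbf{S2:}] A set $\cP_+$ containing one point $b$ of each two-point fibre $\{b,\bar b\}$, with $dx(b)\ne0$. We put $\cP_-=\{\bar b:b\in\cP_+\}$ and $\cP=\cP_+\cup\cP_-$.
\item[\textbf{S3:}] Numbers $\varrho_a\in\K$ for $a\in\cP^\infty\setminus\{\infty\}$.
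\end{itemize}
\end{definition}

Let $r=\deg x$, and let $E(x,y)=\sum_{k=0}^rE_k(x)y^k$ be the irreducible equation of the curve. Let $\cR$ be the set of zeroes of $dx$ in $\Sigma^\circ$, and put $\ff'(z)=x^{-1}(x(z))\setminus\{z\}$. For $b\in\cP_+$, let $\mu_b$ be the intersection multiplicity of the two branches, so that $\mu_b=1$ at a node. Let $\sigma_b$ be the germ from $b$ to $\bar b$ that preserves $x$; if $dx(\bar b)=0$, take instead the germ that preserves $y$.

We use two classical facts about plane curves \cite[Chapter IV]{Serre}. First, $dx/E_y$ has no zero or pole on $\Sigma^\circ\setminus\cP$, and has poles of order $\mu_b$ at $b$ and $\bar b$. Second, if $F$ is a power series in $(x,y)$ at a double point, the residues of $\theta=F\,dx/E_y$ at $b$ and $\bar b$ add up to zero. A regular germ $\kappa$ at $\bar b$ is a power series in the coordinate that $\sigma_b$ preserves. Hence
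\begin{equation}\label{eq:rosenlicht}
\Res_{\bar b}\kappa\,\theta+\Res_b\,(\kappa\circ\sigma_b)\,\theta=0 .
\end{equation}

\subsection{Refined topological recursion}
Let $\cA$ be the ring of rational functions in $z=z_0,z_1,z_2,\dots$ whose denominators are products of one-variable polynomials and of numerators of the functions $(x_i-x_j)/(z_i-z_j)$. It is stable under derivatives, divided differences and restriction to diagonals.

A \emph{family} is a collection $f=(f_{g,n})$, indexed by $(g,n)\in\frac12\Z_{\ge0}\times\Z_{\ge0}$, where $f_{g,n}(z;z_{[n]})\in\cA\,dz_1\cdots dz_n$ is symmetric in $z_1,\dots,z_n$. The \emph{weight} of $f_{g,n}$ is $2g+n$. A function of $z$ is a family concentrated in weight zero. A \emph{scalar} is a family that does not depend on $z$. We set $(\hbar f)_{g,n}=f_{g-\frac12,n}$; components with a negative index are zero.

Suppose that the $\omega_{g,1+n}(z,z_{[n]})/dx$ form a family, denoted $\omega/dx$, and that $\omega_{0,1}=y\,dx$. Define an operator on families by
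\begin{equation}\label{eq:D}
\begin{split}
(\cD f)_{g,n}={}&\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=[n]}}\frac{\omega_{g_1,1+|I_1|}(z,z_{I_1})}{dx}\,f_{g_2,|I_2|}(z;z_{I_2})+\frac{f_{g-1,n+1}(z;z,z_{[n]})}{dx}\\
&+\bb\,\frac{d_zf_{g-\frac12,n}}{dx}+\sum_{i=1}^nd_i\,\frac{f_{g,n-1}(z;z_{[n]\setminus i})-f_{g,n-1}(z_i;z_{[n]\setminus i})}{x-x_i}.
\end{split}
\end{equation}
The operator $\cD-y$ strictly raises weight.

Let $\cO$ be a localization of $\K[x]$. Let $\cM_0$ be the space of families whose components are finite sums of elements of $\cO$ times forms independent of $z$. Put $\cM_k=\sum_{i\le k}\cD^i\cM_0$ and $\cM_{-1}=0$.

\begin{lemma}\label{lem:M}
For $\psi\in\cO$ and any family $f$, we have $[\cD,\psi]f-\hbar\bb\,\psi'f\in\cM_0$. Consequently $\psi\cM_k\subset\cM_k$, and $[\cD^k,\psi]\cM_0\subset\cM_{k-1}$.
\end{lemma}

\begin{proof}
The difference has components $\sum_id_i\big(\frac{\psi(x)-\psi(x_i)}{x-x_i}f_{g,n-1}(z_i;z_{[n]\setminus i})\big)$, and the divided difference lies in $\cO\otimes\cO$. The other claims follow by induction on $k$.
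\end{proof}

Our \emph{loop equation} is
\begin{equation}\label{eq:LE}
\sum_{k=0}^r\cD^k\sE_k=0,
\end{equation}
where $\sE_r=E_r(x)$ and the families $\sE_0,\dots,\sE_{r-1}$ lie in $\cM_0$ for $\cO=\K(x)$. Since $1,y,\dots,y^{r-1}$ is a basis of $\K(z)$ over $\K(x)$, the weight zero part of $\sE_k$ is $E_k(x)$. In positive weight, \eqref{eq:LE} reads
\begin{equation}\label{eq:LEgn}
E_y\,\frac{\omega_{g,1+n}}{dx}+\sum_{k<r}y^k\,(\sE_k)_{g,n}+\Rec_{g,1+n}=0 .
\end{equation}
Here $\Rec_{g,1+n}$ is, by definition, the $(g,n)$ component of the left side of \eqref{eq:LE} after deleting from $\omega/dx$ and the $\sE_k$ all components of weight at least $2g+n$. So \eqref{eq:LEgn} determines the $\sE_k$ from $\omega$.

\begin{definition}\label{def:RTR}
The \emph{unstable correlators} are $\omega_{0,1}=y\,dx$ and
\begin{align}
\omega_{0,2}&=\frac{dz\,dz_1}{(z-z_1)^2}-\frac{dx\,dx_1}{(x-x_1)^2},\label{eq:02}\\
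\omega_{\frac12,1}&=\bb\Bigg(\sum_{a\in\cP^\infty\setminus\{\infty\}}\frac{\varrho_a}{z-a}-\frac12\sum_{a\in\cR}\frac{\ord_adx}{z-a}-\sum_{b\in\cP_+}\frac{\mu_b}{z-\bar b}\Bigg)dz.\label{eq:half}
\end{align}
The \emph{stable correlators} $\omega_{g,1+n}$, with $2g+n\ge2$, are given by \eqref{eq:RTR}, where $a$ runs over $\cR\cup\cP_-\cup\ff'(z_1)\cup\dots\cup\ff'(z_n)$. In each positive weight, the $(\sE_k)_{g,n}$ are then read off from \eqref{eq:LEgn}.
\end{definition}

\begin{lemma}\label{lem:welldef}
The recursion is well defined, and $\omega_{g,1+n}$ has no residues in $z_1,\dots,z_n$.
\end{lemma}

\begin{proof}
Put $R=\Rec_{g,1+n}dx/E_y$. By induction its coefficient lies in $\cA$. We must show that $\omega_{g,1+n}+R$ is a finite sum of rational forms in $z$ times forms with coefficients in $\cA$ that are independent of $z$. For $(g,n)=(\frac12,0)$ this is clear. For $(g,n)=(0,1)$, formula \eqref{eq:D} gives
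\[
\omega_{0,2}+R=\frac{dz\,dz_1}{(z-z_1)^2}-\frac{dx}{E_y}\,d_1\frac{E(x_1,y)}{(x-x_1)(y-y(z_1))}.
\]
The left side is regular on the diagonal and the right side on the anti-diagonal, as required.

In the stable case, the residue of $\frac{dz_0}{z_0-z}R$ at $a$ is the principal part of $R$ at $a$. So \eqref{eq:RTR} cancels all anti-diagonal poles of $R$. Thus $\omega_{g,1+n}+R$ is a combination of rational forms in $z$, whose coefficients are Laurent coefficients of $R$ at fixed points.

Finally, $\omega_{0,2}$ is exact in $z_1$. Having a primitive in $\cA$ with respect to each $z_i$, $i\ge1$, is preserved by the operations in \eqref{eq:D} and by taking Laurent coefficients in $z$. This gives the second claim by induction.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\omega/dx$ be a family with the unstable terms of Definition~\ref{def:RTR}. Assume that:
\begin{enumerate}
\item equation \eqref{eq:LE} holds with $\sE_k\in\cM_0$, where the elements of $\cO$ are regular on $x(\cR\cup\cP)$;
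\item each stable $\omega_{g,1+n}$ has poles in $z$ only on $\cR\cup\cP_-\cup\bigcup_i\ff'(z_i)$, apart from at most a simple pole at $\infty$.
\end{enumerate}
Then the $\omega_{g,n}$ are the correlators of Definition~\ref{def:RTR}.
\end{lemma}

\begin{proof}
Let $\kappa=dz_0/(z_0-z)$. By (2), $\omega_{g,1+n}(z_0,z_{[n]})=\sum_a\Res_a\kappa\,\omega_{g,1+n}$, with $a$ as in \eqref{eq:RTR}. By \eqref{eq:LEgn}, $\omega_{g,1+n}=-R-\theta$, where $\theta=\sum_ky^k(\sE_k)_{g,n}\,dx/E_y$. By (1), $\theta$ is regular at those points $a$ that are not in $\cP_-$. At $\bar b\in\cP_-$, equation \eqref{eq:rosenlicht} and the regularity of $\omega_{g,1+n}$ at $b$ give
\[
\Res_{\bar b}\kappa\,\theta=-\Res_b\,(\kappa\circ\sigma_b)\,\theta=\Res_b\,(\kappa\circ\sigma_b)\,R .
\]
This is \eqref{eq:RTR}.
\end{proof}

\subsection{Comparison with earlier recursions}
The following result explains the name of the recursion. It is not needed for Theorem~\ref{thm:main}.

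\begin{proposition}\label{prop:compare}
Let $\K=\C$.
\begin{enumerate}
\item Let $r=2$, with involution $\sigma$, and assume that $(y-y\circ\sigma)dx$ has a pole at every point of $\cP^\infty$. Then the stable $\omega_{g,n}$ are the correlators of \cite{KO}, with parameter $\mu_b$ at $b\in\cP_+$ and suitable parameters at the poles.
\item Let $\bb=0$. Assume that each point of $\cR$ is simple and is the only ramification point in its fibre, and that $x(\cR\cup\cP)$ is disjoint from $x(\cP^\infty)$. Then the stable $\omega_{g,n}$ are the Chekhov--Eynard--Orantin correlators, with residues taken on $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion}, with $\cO$ the ring of functions regular on $x(\cR\cup\cP)$. In both cases the correlators are known to be symmetric and to satisfy condition (2); see \cite{KO,EO} and \cite[Section 3]{CDO2}.

(1) The form $\omega_{\frac12,1}$ of \cite{KO} has the same residues as \eqref{eq:half} on $\cR\cup\cP$. Choose the parameters at the poles so that the difference of the two forms has $\sigma$-invariant residues. The difference then lies in $\cO\,dx$. Let $\tilde\cD$ be the operator \eqref{eq:D} for the correlators of \cite{KO}, with $y$ replaced by $\tilde y=\frac12(y-y\circ\sigma)$. Passing to our unstable terms changes $\tilde\cD$ by an element of $\cO+\hbar\cO$. By Lemma~\ref{lem:M}, it suffices to show that $\tilde\cD^21\in\cM_0$. We have
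\[
(\tilde\cD^21)_{g,n}=\frac{\mathcal Q_{g,1+n}}{dx^2}-\sum_id_i\frac{\omega_{g,n}(z_{[n]})}{(x-x_i)\,dx_i},
\]
where $\mathcal Q_{g,1+n}$ is the quadratic differential $Q^\omega_{g,1+n}$ of \cite[Section 3.2]{CDO2}. Their recursion is a sum of residues at $z_0$, at the $z_i$ and at unramified fixed points, with a kernel anti-invariant in $z_0$. Moving the residue at $z_0$ to the other side shows that $\mathcal Q_{g,1+n}/(\tilde y\,dx)$ is anti-invariant and regular on $\cR$. In weight at most one this is immediate. So $(\tilde\cD^21)_{g,n}$ is a function of $x$ that is regular on $x(\cR)$. It has no pole at $z=z_i$ or on $\cP_+$, hence none at $x=x_i$ or on $x(\cP)$.

(2) For a point $z'$, let $\mathsf j(z')$ act on scalars by the first two terms of \eqref{eq:D}, evaluated at $z'$ and with $\omega_{0,2}$ replaced by $dz'dz_i/(z'-z_i)^2$. These operators commute at distinct points, by the symmetry of the correlators. Put $\Psi(\xi)=E_r(x)\prod_{z'\in\ff'(z)}(\xi-\mathsf j(z'))\,1$, and define $\sE_k$ by $\sum_k\sE_k\xi^k=(\xi-\cD)\Psi(\xi)$. Then \eqref{eq:LE} holds by telescoping. Moreover
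\[
\sum_k(\sE_k)_{g,n}\,\xi^k=E_r(x)\Big(\prod_{x(z')=x}(\xi-\mathsf j(z'))\,1\Big)_{g,n}+\sum_id_i\frac{\Psi(\xi)_{g,n-1}(z_i;z_{[n]\setminus i})}{x-x_i}.
\]
This is a function of $x$. It has no pole at $z=z_i$, hence none at $x=x_i$. Near a point of $x(\cR)$, the product of the two factors with colliding sheets is regular by the linear and quadratic loop equations \cite{EO,BEO}, and the other factors involve only unramified points. At any other point of $x(\cP)$ all terms are regular. So $\sE_k\in\cM_0$.
\end{proof}

\section{$\bb$-Hurwitz numbers from refined topological recursion}

Let $\K$ be the field of Puiseux series in $t$, with its $t$-adic absolute value. Put
\[
m=\max(M,N),\qquad s=(M-N)\ell-1,\qquad G(\xi)=\prod_{\nu=1}^m\frac{1+u_\nu\xi}{1+v_\nu\xi}.
\]
Exactly $|M-N|$ of the parameters vanish, and we put them in the first $|M-N|$ factors. We have $u_\nu\ne v_{\nu'}$ for all $\nu,\nu'$, and $m\ell\le r$.

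\subsection{The spectral curve}
For $c\in\{u_\nu,v_\nu\}$, define $A_c\in\C[[t]][z]$ and $B_c\in\C[[t]][z^{-1}]$ by
\[
A_c=1+c\sum_kq_kt^k\Big\{\frac{z^k}{B_c}\prod_\nu\frac{B_{u_\nu}^k}{B_{v_\nu}^k}\Big\}^{\ge0},\qquad
B_c=1+c\sum_jp_j\Big[\frac{z^{-j}}{A_c}\prod_\nu\frac{A_{u_\nu}^j}{A_{v_\nu}^j}\Big]^{<0}.
\]
The brackets denote the polynomial part at $\infty$ and the polar part at $0$.

\begin{theorem}[{\cite[Section 2]{BCCG}}]\label{thm:BCCG}
There is a Laurent polynomial $h(z)$ with $1+ch=A_cB_c$ for every $c$. Put
\begin{equation}\label{eq:curve}
x(z)=\frac1z\prod_{\nu=1}^m\frac{A_{u_\nu}(z)}{A_{v_\nu}(z)},\qquad y(z)=\frac{h(z)}{x(z)}.
\end{equation}
Then $\phi_{0,1}=y\,dx$, and $\phi_{0,2}$ is given by \eqref{eq:02}.
\end{theorem}

This holds for all $\bb$, since $F_0$ does not depend on $\alpha$. From now on $w=1/x$.

\begin{lemma}\label{lem:curve}
The pair $(x,y)$ satisfies \textup{S1} and $\deg x=r$. The set $\cP^\infty$ consists of $0$, $\infty$ and the roots of the $A_c$. At $\infty$, the functions $x$ and $h$ have degrees $s$ and $\ell$. Each two-point fibre contains exactly one point with $|z|\le1$, and $dx\ne0$ there.

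Under \textup{(H)}, the roots of the $A_c$ are simple zeroes or poles of $x$, and simple zeroes of $1+ch$. The slopes $dh/dx$ (at zeroes of $x$) or $dh/dw$ (at poles of $x$) are distinct at the roots of a given $A_c$. If $s=0$, then $x$ is unramified at $\infty$.
\end{lemma}

\begin{proof}
Let $c\ne0$. The polynomial $A_c(z/t)$ has degree $\ell$ and coefficients in $\C[[t]]$, and it reduces to $1+cS(z)$ modulo $t$. So the roots of $A_c$ satisfy $|z|=|t|^{-1}$. At these roots $h=-1/c$, so there is no cancellation in \eqref{eq:curve}. This gives the degrees and $\cP^\infty$.

A power series over $\C[[t]]$ with no constant term and invertible linear term is an isometry of the open unit disc. Now $tw$ is such a series in $tz$, and $x/G(h)=z^{-1}\prod_\nu B_{v_\nu}/B_{u_\nu}$ is such a series in $1/z$. Both are functions of $(x,y)$. So on $\Sigma^\circ$, the map $(x,y)$ is an injective immersion on each of the regions $|z|<|t|^{-1}$ and $|z|>1$. These regions cover $\Sigma^\circ$. Hence a fibre has at most two points, and if it has two, one has $|z|\le1$ and the other $|z|\ge|t|^{-1}$. The infinitely many points of the overlap are alone in their fibres, so $x,y$ generate $\K(z)$.

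Under (H), the non-zero parameters are distinct and $1+cS$ has simple roots, so $A_c$ has simple roots. Also $B_c\ne0$ on $|z|>1$. The value of $x/G(h)$ at a root of $A_c$ is determined by $c$ and the slope, so injectivity makes the slopes distinct. If $s=0$, then $x(z/t)/t$ reduces to $G(q_1z)/z$, which is unramified at $\infty$ by the second part of (H).
\end{proof}

\begin{definition}\label{def:hurwitzcurve}
The refined spectral curve of $(G,S,U)$ is \eqref{eq:curve}, with $\cP_+=\{b\in\cP:|b|\le1\}$. We take $\varrho_a=D+1$ at the roots of the $A_{v_\nu}$, and $\varrho_a=0$ otherwise.
\end{definition}

\subsection{Formal loop equations}
We have $w\in z+tz\,\C[z][[t]]$. So the ring $\cA$, taken over $\C((t))$, embeds in $\hat\cA=(\C(z)\otimes\C(z_1)\otimes\cdots)((t))$. Formula \eqref{eq:D} also makes sense for \emph{formal} families, with coefficients in $\hat\cA$, and $\phi/dx$ is such a family. For $0\le e\le D$, define
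\begin{equation}\label{eq:twist}
(\Lambda_ef)_{g,n}=x\,(\cD f)_{g,n}+\sum_id_i\Big(x\,\frac{1-(x/x_i)^e}{x-x_i}\,f_{g,n-1}(z_i;z_{[n]\setminus i})\Big).
\end{equation}
In other words, the term $f(z_i;\cdot)$ in \eqref{eq:D} is multiplied by $(x/x_i)^e$. The added sum is a combination of $x,\dots,x^e$ with scalar coefficients. Since $\Lambda_e-h$ raises weight, $1+c\Lambda_e$ is invertible, both on families and on formal families.

Call a pair $(k,\nu)\in[\ell]\times[m]$ a \emph{step}, and choose a \emph{twist} $e=e(k,\nu)$ for each step. Different twists will be used at different points of $\Sigma$. Given $\omega$ and scalars $\cc^\iota$, indexed by $\iota=(k,\nu,j)$ with $j\in[D]$, define families by $f_0=1$ and
\begin{equation}\label{eq:chain}
\begin{gathered}
f_{k,0}=f_{k-1},\qquad f_k=tw\,f_{k,m},\\
(1+v_\nu\Lambda_e)f_{k,\nu}=(1+u_\nu\Lambda_e)f_{k,\nu-1}+\beta_{k,\nu},\qquad \beta_{k,\nu}=\sum_{j=1}^Dx^j\cc^{k,\nu,j}.
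\end{gathered}
\end{equation}
Put $\Phi(\omega,\cc)=\sum_kq_kf_k$.

\begin{proposition}[Formal loop equations]\label{prop:FLE}
For any twists, there are formal scalars $\cc^\iota$ such that
\begin{equation}\label{eq:FLE}
x\,\phi/dx-U(x)=\Phi(\phi,\cc).
\end{equation}
Their weight zero parts do not depend on the twists. If $v_1=0$, then moreover
\begin{equation}\label{eq:special}
\cc^{1,1,j}=-u_1p_j\ \text{ if }e(1,1)=0,\qquad \cc^{k,1,D}=0\ \text{ if }k\ge2\text{ and }e(k,1)<D .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\tilde L=\tau^{-1}L\tau=L+(L\log\tau)$ acts on $\C[\pp,w][[\hbar,t]]$. Modulo $(\hbar,t)$ it lowers the degree in $w$, so $1+v_\nu\tilde L$ is invertible. Define $f_{k,\nu}$ in this ring by \eqref{eq:chain}, with $\tilde L$ in place of $\Lambda_e$ and $\beta_{k,\nu}=0$. Proposition~\ref{prop:constraint} says that $\tilde L1=\sum_kq_kf_k$.

To an element $f$ of this ring attach the formal family $f_{g,n}=[\hbar^{2g}]\nabla(x_1)\cdots\nabla(x_n)f|_{\pp=p}$. We compare $\tilde L$ with $x\cD$. The first term of \eqref{eq:L} is $\hbar^2\frac{x}{dx}\nabla(x)$, and $-w\partial_w=x\partial_x$. These give the second and third terms of \eqref{eq:D}. The last term of \eqref{eq:D} arises when $\nabla(x_i)$ acts on the factor $\pp_k$ in \eqref{eq:L}, because
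\[
\nabla(x_i)\pp_k=-d(w_i^k),\qquad\sum_{k\ge1}w_i^k\,\pi(w^{-k}f)=-x\,\frac{f(w)-f(w_i)}{x-x_i}.
\]
What remains is $\pi(Uf)$ and multiplication by $L\log\tau$, whose family is $x\phi/dx-U$. Therefore $\tilde Lf$ has family $\Lambda_0f-(1-\pi)(Uf)$. This differs from $\Lambda_ef$ by a combination of $x,\dots,x^D$ with scalar coefficients, which proves \eqref{eq:FLE}.

The twist does not affect weight zero. For \eqref{eq:special}, note that $(1-\pi)U=U$, and that $(1-\pi)(Uf_{k-1})$ has degree less than $D$ when $k\ge2$, since $w$ divides $f_{k-1}$.
\end{proof}

From now on, all data $(\omega,\cc)$ have the same weight zero parts as in Proposition~\ref{prop:FLE}. Run \eqref{eq:chain} in weight zero, with $\Lambda_e$ replaced by an indeterminate $\xi$. Then $\xi-U-\sum_kq_kf_k$ is a rational function $\mathcal E(x,\xi)$ with $\mathcal E(x,h)=0$. Put
\[
K=\partial_\xi\mathcal E(x,h),\qquad
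\varphi_{k,\nu,j}=\frac{t\,x^{j-1}}{1+v_\nu h}\prod_{\nu'>\nu}\frac{1+u_{\nu'}h}{1+v_{\nu'}h}\ \sum_{k'\ge k}q_{k'}\big(twG(h)\big)^{k'-k}.
\]

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Let $2g+n>0$. Let $\omega^\circ/dx$ agree with $\phi/dx$ in weights less than $2g+n$, and let $\cc^\circ$ be the truncation of $\cc$ to these weights. Then
\begin{equation}\label{eq:linear}
K\,\frac{x\,(\phi_{g,1+n}-\omega^\circ_{g,1+n})}{dx}=\Big(\Phi(\omega^\circ,\cc^\circ)-\frac{x\,\omega^\circ}{dx}\Big)_{g,n}+\sum_\iota\varphi_\iota\,\cc^\iota_{g,n}.
\end{equation}
Also, adding $\hbar$ to $\cc^\iota$ adds $\varphi_\iota$ to $\Phi_{\frac12,0}$.
\item The functions $\varphi_\iota$ are linearly independent over $\K$.
\item We have $K=\chi(x)\,(xQ(h))^{-\ell}\prod_{z'\in\ff'(z)}(h(z)-h(z'))\neq0$. Up to a non-zero constant, $\chi$ is $x^\ell$ if $s<0$, is $x-x(\infty)$ if $s=0$, and is $1$ if $s>0$.
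\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(\Lambda_ef)_{g,n}=hf_{g,n}+\frac{x\,\omega_{g,1+n}}{dx}f_{0,0}$, plus terms that involve only lower weights. So if two sets of data agree in lower weights, the differences of their $(g,n)$ components solve the linearization of the weight zero system. The derivative of $\sum_kq_kf_k$ with respect to $\xi$ is $1-K$, and with respect to $\cc^\iota$ it is $\varphi_\iota$. Now use \eqref{eq:FLE}.

(2) By a triangular change in $k$, we may replace the last sum in $\varphi_{k,\nu,j}$ by $(twG(h))^{\ell-k}$. After multiplying by $Q(h)^\ell$, we obtain constant multiples of $x^{j-1-\ell+k}\,\pi_{k,\nu}(h)$. Here the steps are ordered lexicographically, and $\pi_{k,\nu}$ is the product of the factors $1+v_{\nu'}h$ of all earlier steps and the factors $1+u_{\nu'}h$ of all later steps.

Regard the $\pi_{k,\nu}$ as binary forms of degree $m\ell-1$. All but the first are divisible by $1+v_1h$, and the first is not. So in a linear relation the first coefficient vanishes. Dividing by this factor and repeating shows that the $\pi_{k,\nu}$ are linearly independent. Their degrees are less than $r$, so the $\pi_{k,\nu}(h)$ are independent over $\K(x)$.

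(3) The function $(xQ(\xi))^\ell\mathcal E$ is a polynomial. It equals $\xi(xQ(\xi))^\ell-q_\ell t^\ell P(\xi)^\ell$ plus terms of degree less than $r$ in $\xi$. Let $\chi(x)$ be its coefficient of $\xi^r$. Its roots are the $r$ distinct values of $h$ on a generic fibre of $x$, which gives the product formula. If $s=0$, then $\chi$ is linear, and it vanishes at $x(\infty)$ because $h$ has a pole at $\infty$.
\end{proof}

\subsection{Analytic continuation}

\begin{proposition}\label{prop:rational}
For any twists, the components of $\phi/dx$ and of the $\cc^\iota$ have coefficients in $\cA$.
\end{proposition}

\begin{proof}
Call $F\in\hat\cA$ \emph{separately rational} if, for each of its variables $z_i$, we can write $F=F'+\sum_l\psi_l(z_i)F_l$. Here the sum is finite, $F'\in\cA$, the $\psi_l$ are rational over $\C((t))$, and the $F_l$ do not depend on $z_i$.

We claim that such an $F$ lies in $\cA$. This is clear for one variable. In general, take the $\psi_l$ linearly independent. For $\zeta\in\C$ outside a countable set, $F|_{z_i=\zeta}$ is defined and is separately rational in the other variables. By induction it lies in $\cA$. Choose such points $\zeta_k$ with $\det(\psi_l(\zeta_k))\ne0$, and solve for the $F_l$. This proves the claim.

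Now induct on the weight, starting from Theorem~\ref{thm:BCCG}. In \eqref{eq:linear}, let $\omega^\circ$ be the truncation of $\phi$. Then $\Phi(\omega^\circ,\cc^\circ)$ has coefficients in $\cA$, so $\phi_{g,1+n}$ has the required form in its first variable. It is symmetric, hence separately rational, hence it has coefficient in $\cA$. The same then holds for $\sum_\iota\varphi_\iota\cc^\iota_{g,n}$. By Lemma~\ref{lem:linear}(2), evaluating at finitely many generic values of $z$ gives the result for each $\cc^\iota_{g,n}$.
\end{proof}

\begin{proposition}\label{prop:LE}
The family $\phi/dx$ satisfies \eqref{eq:LE}, with $\sE_k\in\cM_0$ for $\cO=\K[x^{\pm1}]$.
\end{proposition}

\begin{proof}
Take all twists equal to $0$, and put $\Lambda=x\cD$ and $\eta=\hbar\bb$. By Lemma~\ref{lem:M}, for a polynomial $T$ and any family $f$,
\[
T(\Lambda)\,x^{\pm1}f\equiv x^{\pm1}\,T(\Lambda\pm\eta)f\pmod{\cM_{\deg T-1}}.
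\]
From \eqref{eq:chain} we get $Q(\Lambda)xf_k\equiv tP(\Lambda)f_{k-1}$, and hence $Q(\Lambda+\eta)f_k\equiv twP(\Lambda)f_{k-1}$, modulo $\cM_{m-1}$. Put $Q_k(\xi)=\prod_{i=1}^kQ(\xi+i\eta)$ and apply $Q_{k-1}(\Lambda+\eta)$. By induction on $k$,
\[
Q_k(\Lambda)f_k\equiv twP(\Lambda)\,Q_{k-1}(\Lambda)f_{k-1}\equiv\big(twP(\Lambda)\big)^k1\pmod{\cM_{km-1}}.
\]
Now apply $Q_\ell(\Lambda)$ to \eqref{eq:FLE}, whose left side is $\Lambda1-U$. Since $kM+(\ell-k)N<r$ for $0\le k<\ell$, and $m\ell\le r$, we obtain
\[
Q_\ell(\Lambda)\Lambda1-q_\ell\big(twP(\Lambda)\big)^\ell1\in\cM_{r-1}.
\]
By Lemma~\ref{lem:M}, this says that $\cD^r\big(x^{r-\ell}\chi(x)\big)\in\cM_{r-1}$.

The weight zero part of this relation shows that $E_r$ divides $\chi$ in $\cO$. If $s=0$, then $E_r$ vanishes at $x(\infty)$, because $y$ has a pole at $\infty$. So in all cases $E_r/\chi$ is a unit of $\cO$. Lemma~\ref{lem:M} then gives $\cD^rE_r\in\cM_{r-1}$.
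\end{proof}

\subsection{Pole structure}
In this subsection we assume (H). The degree of a rational function is that of its numerator minus that of its denominator. Put $\gamma=\max(sD,\ell)$.

\begin{lemma}\label{lem:K}
The function $K$ has a simple pole at each root of $A_{u_\nu}$, and a pole of order $D+1$ at each root of $A_{v_\nu}$. Its degree is $\gamma-\ell$ if $s\ne0$, and $-1$ if $s=0$.
\end{lemma}

\begin{proof}
We find the exact order of each factor in Lemma~\ref{lem:linear}(3). For $z'$ near $0$, Theorem~\ref{thm:BCCG} gives $h(z')=U(x)+O(1/x)$.

Let $z$ tend to a root of $A_{u_\nu}$, so that $x\to0$. The $\ell-1$ points $z'$ near the other roots of $A_{u_\nu}$ contribute $x^{\ell-1}$, since the slopes are distinct. The factor $\chi$ together with the points near $\infty$, if any, contributes a unit, and so do the remaining points. Dividing by $(xQ(h))^\ell$ gives $x^{-1}$.

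Let $z$ tend to a root of $A_{v_\nu}$, so that $x\to\infty$. The other roots of $A_{v_\nu}$ contribute $x^{1-\ell}$, and the point near $0$ contributes $x^D$. The factor $\chi$ together with the points near $\infty$ contributes $x^\ell$. The remaining factors, including $xQ(h)$, are units. The total is $x^{D+1}$.

Let $z\to\infty$. If $s\ne0$, then $|s|-1$ points $z'$ tend to $\infty$, with $z'/z$ tending to a non-trivial $s$-th root of unity. Since $\gcd(s,\ell)=1$, each of these gives a factor of degree $\ell$. So does each point where $h$ stays finite. If $s>0$, there is one more point, near $0$, and it gives degree $\gamma$. Indeed, when $sD=\ell$ the leading coefficients of $h$ and $U(x)$ have $t$-adic valuations $\ell$ and $\ell+D$, so they do not cancel. Adding $\deg\chi$ and subtracting $(s+N\ell)\ell$ gives the result.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $2g+n>0$, and let $a\notin\cR\cup\cP_-\cup\{\infty\}$. Then $\phi_{g,1+n}$ has no pole along $z=a$, with one exception: $\phi_{\frac12,1}$ has a simple pole with residue $\bb(D+1)$ at each root of $A_{v_\nu}$.
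\end{proposition}

\begin{proof}
The coefficient of $\phi_{g,1+n}$ is rational and lies in $\C[z,z_{[n]}][[t]]$. Such a series can be evaluated at any $z=a$ with $|a|\le1$, so there is no pole there. This covers $0$ and $\cP_+$.

At the remaining points $a$, the function $x$ is unramified. Let $\cH$ be the space of families with no pole along $z=a$ or any $z_i=a$. It is stable under restriction to a diagonal, since the anti-diagonal does not contain $(a,a)$. In each case below we induct on the weight.

\emph{Case 1: $a\in\Sigma^\circ\setminus(\cR\cup\cP)$.} Suppose that $\phi/dx$ and the $\sE_k$ of Proposition~\ref{prop:LE} lie in $\cH$ in lower weights. Then so does $\Rec_{g,1+n}$. Since $x\ne0$ and $E_y\ne0$ at $a$, equation \eqref{eq:LEgn} shows that $\phi_{g,1+n}$ has no pole along $z=a$. By symmetry it has none along $z_i=a$. The monomials $x^jy^k$ with $k<r$ are linearly independent, so \eqref{eq:LEgn} gives the same for the $(\sE_k)_{g,n}$.

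\emph{Case 2: $a$ is a root of $A_{u_\nu}$.} Take all twists equal to $0$. Consider any data with $\omega/dx-y\in\cH$ and $\cc^\iota\in\cH$. Then $\Lambda_0=h+x\mathcal T$, where $\mathcal T=\cD-y$ preserves $\cH$ and raises weight. If $1+ch(a)\ne0$, the operator $1+c\Lambda_0$ is therefore bijective on $\cH$ and on $x\cH$. If $1+ch(a)=0$, it is a bijection from $\cH$ to $x\cH$.

All $\beta_{k,\nu'}$ lie in $x\cH$. So if $f_{k-1}\in\cH$, then $f_{k,\nu'}\in\cH$ for $\nu'<\nu$, and $f_{k,\nu'}\in x\cH$ for $\nu'\ge\nu$. Thus $f_k\in\cH$, and $\Phi\in\cH$. By the last sentence of Lemma~\ref{lem:linear}(1), the $\varphi_\iota$ are regular at $a$.

Apply this to the truncated data in \eqref{eq:linear}. Since $xK$ is a unit at $a$, the form $\phi_{g,1+n}$ has no pole along $z=a$. By symmetry it has none along $z_i=a$. Then neither has $\sum_\iota\varphi_\iota\cc^\iota_{g,n}$, nor any $\cc^\iota_{g,n}$, by Lemma~\ref{lem:linear}(2). This closes the induction.

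\emph{Case 3: $a$ is a root of $A_{v_\nu}$.} Take all twists equal to $D$. Consider any data with $\cc^\iota\in\cH$ and
\[
\omega=y\,dx+\hbar\bb(D+1)\frac{dw}{w}+\omega',\qquad \omega'/dw\in\cH .
\]
For $f=x^{D+1}F$, the $i$-th divided difference term of $\Lambda_Df$ is
\[
x^{D+1}\,d_i\frac{xF(z)-x_iF(z_i)}{x-x_i}=-x^{D+1}\,w\,d_i\frac{F(z)-F(z_i)}{w-w_i}.
\]
The term $\hbar\bb(D+1)dw/w$ cancels the derivative of $x^{D+1}$. Hence $x^{-D-1}\Lambda_Dx^{D+1}=h-w\mathcal T$, where $\mathcal T$ is given by \eqref{eq:D} with $(w,\omega')$ in place of $(x,\omega)$. It preserves $\cH$ and raises weight.

As in Case 2, $1+c\Lambda_D$ is bijective on $x^D\cH$ and on $x^{D+1}\cH$ for $c\ne v_\nu$, and $1+v_\nu\Lambda_D$ is a bijection from $x^{D+1}\cH$ to $x^D\cH$. The family $f_0$ and all $\beta_{k,\nu'}$ lie in $x^D\cH$. So $f_{k,m}\in x^{D+1}\cH$ and $f_k\in x^D\cH$ for all $k$. Thus $\Phi$ and the $\varphi_\iota$ lie in $x^D\cH$.

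In \eqref{eq:linear}, take $\omega^\circ=y\,dx+\hbar\bb(D+1)dw/w$ in weight one, and the truncation of $\phi$ in higher weight. By Lemma~\ref{lem:K}, $Kx/dx$ is $x^D/dw$ times a unit. So $\phi_{g,1+n}-\omega^\circ_{g,1+n}$ has no pole along $z=a$. The induction closes as in Case 2.
\end{proof}

In general $x$ is ramified at $\infty$, and then the anti-diagonal contains $(\infty,\infty)$. So at this point we must control several variables at once.

\begin{proposition}\label{prop:infinity}
For $2g+n>0$, the form $\phi_{g,1+n}$ has at most a simple pole at $z=\infty$.
\end{proposition}

\begin{proof}
For $I\subset\{0,\dots,n\}$, let $\deg_If_{g,n}$ be the total degree of $f_{g,n}\prod_{i\ge1}(z_i/dz_i)$ in the variables $z_i$ with $i\in I$. Let $\cV^\delta$ be the space of families such that $\deg_I\le\delta$ whenever $0\in I$, and $\deg_I\le0$ whenever $0\notin I$. Let $\cW^\delta$ consist of the families in $\cV^\delta$ whose positive weight part lies in $\cV^{\delta-\ell}$. Thus $\cV^{\delta-\ell}\subset\cW^\delta\subset\cV^\delta$.

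Call the data $(\omega,\cc)$ \emph{bounded} if the scalars lie in $\cV^0$, they satisfy \eqref{eq:special} when $v_1=0$, and the positive weight part of $z\,\omega/dz$ lies in $\cV^0$. We show that $(\phi,\cc)$ is bounded for suitable twists. This implies the proposition.

\emph{The operators.} Let the data be bounded and let $s\ne0$. Let $\Gamma_e$ be the closed interval with endpoints $se$ and $s(e+1)$. We claim that $\Lambda_e-h$ preserves $\cV^\delta$ for $\delta\in\Gamma_e$.

The function $x/(zx')$ has degree $0$, and $z_i\partial_{z_i}$ raises no degree. This handles the first and third terms of \eqref{eq:D}. For the second term, the numerator of $(x-x_1)/(z-z_1)$ keeps its total degree when $z_1=z$. So identifying two variables does not raise $\deg_I$ when $I$ contains both or neither. In the last term, $f(z;\cdot)$ is multiplied by $x/(x-x_i)$, whose degrees are all at most $0$. The term $f(z_i;\cdot)$ is multiplied by $x(x/x_i)^e/(x-x_i)$. This factor has degree $\min\Gamma_e$ if $I\cap\{0,i\}=\{0\}$, degree $-\max\Gamma_e$ if $I\cap\{0,i\}=\{i\}$, and degree $0$ otherwise. The claim follows.

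The function $h$ has degree $\ell$, and $\Lambda_e-h$ raises weight. So for $c\ne0$ the claim has two consequences.
\begin{itemize}
\item[(a)] If $\delta\in\Gamma_e$, then $1+c\Lambda_e\colon\cW^\delta\to\cW^{\delta+\ell}$ is bijective.
\item[(b)] If $[\delta-\ell,\delta]$ meets $\Gamma_e$, then $1+c\Lambda_e\colon\cV^{\delta-\ell}\to\cV^\delta$ is bijective.
\end{itemize}
A step with $\nu>|M-N|$ has $v_\nu\ne0$, and can be written as
\begin{equation}\label{eq:pair}
f_{k,\nu}=\frac{u_\nu}{v_\nu}f_{k,\nu-1}+(1+v_\nu\Lambda_e)^{-1}\Big(\Big(1-\frac{u_\nu}{v_\nu}\Big)f_{k,\nu-1}+\beta_{k,\nu}\Big).
\end{equation}
Hence (b) gives:
\begin{itemize}
\item[(c)] Such a step preserves $\cW^\delta$ if $\beta_{k,\nu}\in\cV^\delta$ and $[\delta-\ell,\delta]$ meets $\Gamma_e$.
\end{itemize}

\emph{The case $s<0$.} Take all twists equal to $0$. Then $\Gamma_0=[s,0]$ and $\beta_{k,\nu}\in\cV^s$. Suppose that $f_{k-1}\in\cW^{k-1}$. For $1\le\nu\le N-M$ we have $k-1-\nu\ell\in\Gamma_0$, so (a) gives $f_{k,\nu}\in\cW^{k-1-\nu\ell}$. In particular $f_{k,N-M}\in\cW^{k+s}$. The remaining steps preserve this space by (c), since $s\in[k+s-\ell,k+s]$. So $f_k\in\cW^k$, and $\Phi\in\cW^\ell=\cW^\gamma$.

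\emph{The case $s>0$.} We show that $f_{k,\nu}\in\cW^{\delta(k,\nu)}$, where
\[
\delta(k,\nu)=\gamma+k-1+\big(\min(\nu,M-N)-1\big)\ell .
\]
This is consistent with $f_{k+1,0}=twf_{k,m}$, because $\delta(k,m)-s=\delta(k+1,0)$. Take $e(1,1)=0$. By \eqref{eq:special}, $f_{1,1}=1+u_1(x\omega/dx-U)\in\cW^\gamma$.

For any other step, put $\delta'=\delta(k,\nu)-\ell$. Then $0\le\delta'\le\gamma+s-\ell\le s(D+1)$. Take $e=\min(D,\lfloor\delta'/s\rfloor)$, so that $\delta'\in\Gamma_e$. We have $\beta_{k,\nu}\in\cV^{sD}\subset\cV^{\delta(k,\nu)}$, so (c) applies when $\nu>M-N$.

When $\nu\le M-N$, we use (a), and it remains to check that $\beta_{k,\nu}\in\cV^{\delta'}$. This is clear if $\delta'\ge sD$, which holds whenever $\nu\ge2$. Otherwise $\nu=1$ and $k\ge2$, and $\delta'\ge sD+1-\ell\ge s(D-1)$ because $s\ge\ell-1$. Then $e=D-1$, so $\cc^{k,1,D}=0$ by \eqref{eq:special}, and $\beta_{k,1}\in\cV^{s(D-1)}\subset\cV^{\delta'}$. We conclude that $f_k\in\cW^{\gamma+k-\ell}$, and again $\Phi\in\cW^\gamma$.

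\emph{The case $s=0$.} Here $\ell=1$ and $M=N+1$. Take all twists equal to $0$. Since $x$ is unramified at $\infty$, the function $x/(zx')$ has degree $1$. The factor $x/(x-x_i)$ has degree $1$ if $0,i\in I$, and degree $0$ otherwise. Arguing as above, $1+c\Lambda_0\colon\cV^0\to\cV^1$ is bijective for $c\ne0$. We have $f_{1,1}=1+u_1(x\omega/dx-U)\in\cV^1$. By \eqref{eq:pair}, $\Phi\in C\,\omega/dx+\cV^0$ for a constant $C$ that does not depend on the data.

\emph{The induction.} Put $\delta_0=\deg K+\deg\big(x/(zx')\big)$. By Lemma~\ref{lem:K}, $\delta_0=\gamma-\ell$ in all three cases. Suppose that the truncation $(\omega^\circ,\cc^\circ)$ of $(\phi,\cc)$ to weights less than $2g+n$ is bounded. The estimates above show that $\Phi(\omega^\circ,\cc^\circ)_{g,n}$ satisfies the bounds that define $\cV^{\delta_0}$. By the last sentence of Lemma~\ref{lem:linear}(1), they also show that $\deg\varphi_\iota\le\delta_0$ for each $\iota$ not constrained by \eqref{eq:special}. The constrained scalars vanish in positive weight.

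We prove that $\deg_I(z\,\phi_{g,1+n}/dz)\le0$ by induction on $|I|$. The case $I=\emptyset$ is trivial. Let $I\subset[n]$ be a set for which the bound is known. By \eqref{eq:linear} and Lemma~\ref{lem:linear}(2), $\deg_I\cc^\iota_{g,n}\le0$ for all $\iota$. Then the right side of \eqref{eq:linear} has $\deg_{I\cup\{0\}}\le\delta_0$, which is the bound for $I\cup\{0\}$. By the symmetry of $\phi_{g,1+n}$, it holds for all sets of size $|I|+1$. So the bounds hold in weight $2g+n$, both for $\phi$ and for the scalars.
\end{proof}

\subsection{Refined topological recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:rational}, which does not use (H).

Assume (H). Theorem~\ref{thm:BCCG} identifies $\phi_{0,1}$ and $\phi_{0,2}$. For $\phi_{\frac12,1}$, formula \eqref{eq:D} gives
\[
\Rec_{\frac12,1}=\bb\Big(E_{xy}+\frac12E_{yy}\frac{dy}{dx}\Big)=\frac\bb2\Big(\frac{dE_y}{dx}+E_{xy}\Big).
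\]
By Proposition~\ref{prop:LE}, it follows that $\phi_{\frac12,1}=-\frac\bb2\,d\log E_y-\theta$, where $\theta\in\K[x^{\pm1},y]\,dx/E_y$.

At $a\in\cR\setminus\cP_-$, this is a simple pole with residue $-\frac\bb2\ord_adx$. At $b\in\cP_+$ the form $\phi_{\frac12,1}$ is regular, so $\theta$ has a simple pole with residue $-\frac\bb2\mu_b$. By \eqref{eq:rosenlicht}, $\theta$ has a simple pole at $\bar b$ with the opposite residue. Since $\ord_{\bar b}E_y=\mu_b+\ord_{\bar b}dx$, the form $\phi_{\frac12,1}$ has a simple pole at $\bar b$ with residue $-\bb\mu_b-\frac\bb2\ord_{\bar b}dx$. Propositions~\ref{prop:finite} and~\ref{prop:infinity} cover all other points. So $\phi_{\frac12,1}$ equals \eqref{eq:half}.

We can now apply Lemma~\ref{lem:criterion}. Its first condition is Proposition~\ref{prop:LE}, because $x\ne0$ on $\Sigma^\circ$. Its second condition follows from Propositions~\ref{prop:rational}, \ref{prop:finite} and~\ref{prop:infinity}. This proves part (2).

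The same propositions locate the poles in part (3). For $n\ge2$, Lemma~\ref{lem:welldef} and the symmetry of $\phi_{g,n}$ show that all residues vanish. This also removes the simple pole at $\infty$.
\end{proof}

\section{Applications}

\subsection{Constellations and monotone Hurwitz numbers}
For polynomial $G$, the series $F^D_{g,n}$ count $\bb$-weighted constellations on non-oriented surfaces, with two families of degrees controlled by the $p_j$ and the $q_k$ \cite{CD}. At $\alpha=2$, orientable and non-orientable constellations have the same weight. The spectral curve has degree $M\ell$. The weight $G=1/(1+v\xi)$ gives the double version of the $\bb$-monotone Hurwitz numbers of \cite{BCD}, and the curve has degree $\ell+1$.

\begin{corollary}
For both families, the generating functions with internal faces have the rational parametrization \eqref{eq:curve} in every genus and for any number of boundaries. Under \textup{(H)}, each series $F^D_{g,n}[k_1,\dots,k_n]$ is algebraic in $t$.
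\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main}(1). The coefficients of the $A_c$ and $B_c$ are algebraic in $t$ \cite{BCCG}. So the recursion takes place over the algebraic closure of $\C(t)$ in $\K$, and so does the expansion of $\omega_{g,n}$ at $z_i=0$.
\end{proof}

\subsection{The projective plane}
Take $S(\xi)=\xi$ and $D=0$, so that $h=tz$ and $x=tG(h)/h$. There are no double points, and $\cR$ is the set of zeroes of $G(h)-hG'(h)$ in $\Sigma^\circ$. Integrating \eqref{eq:half} gives
\[
\sum_{k\ge1}F^0_{\frac12,1}[k]\,\frac{x^{-k}}{k}=\frac\bb2\log\big(G(h)-hG'(h)\big).
\]
The coefficients of both sides are polynomial in the Taylor coefficients $g_i$ of $G$. So the formula holds for every power series with $G(0)=1$. For instance, $F^0_{\frac12,1}[2]=-\bb\,g_2t^2$. This agrees with a direct expansion of $\tau$ using $J_{(2)}=p_1^2+\alpha p_2$ and $J_{(1,1)}=p_1^2-p_2$.

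\end{document}
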